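\documentclass[12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\let\p\partial
\def\phi{\varphi}
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\begin{center}
{\Large\bf A simple proof of the classification of integrable\\[2mm]
third order equations with the Hamiltonian operator $\boldsymbol{D_x}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm
\begin{center}
\begin{minipage}[c]{125mm}
\small ABSTRACT. The Meshkov--Sokolov list of integrable third order equations $u_t=D_x\frac{\delta H}{\delta u}$ is derived by a short argument in which every calculation is done by hand.
\end{minipage}
\end{center}

\section{Introduction.}

This paper deals with the evolution equations
\begin{equation}\label{Ham}
u_t=D_x(E),\qquad E=\frac{\delta H}{\delta u}=\frac{\p H}{\p u}-D_x\frac{\p H}{\p u_x},\qquad H=H(x,u,u_x).
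\end{equation}
The equation is assumed to have order three, so that we can define a function $a(x,u,u_x)$ by
$$
\frac{\p^2H}{\p u_x^2}=-a^{-3}.
$$
Total derivatives and constant multiples of $u$ do not contribute to (\ref{Ham}), and we drop them from $H$ freely.

Meshkov and Sokolov \cite{ms} found all equations (\ref{Ham}) with an infinite hierarchy of symmetries. They later treated the fifth order case \cite{ms5}. Their proof, the only one known to us, starts from a recursion for the canonical densities of a general third order equation. At eleven places it takes differential equations from the first, third or fifth integrability condition, and the calculations that produce these equations are omitted.

We give a complete proof in which most of those calculations are unnecessary and the rest are short. It rests on three observations. First, Noether's theorem turns the density $a$ into a symmetry, which determines how $H$ depends on $u_x$. Second, the variational derivative of a conserved density of order zero can be taken as the new variable $u$, and then $x$ disappears from $H$. This replaces the overdetermined systems for $x$-dependent coefficients written out in \cite{ms}. Third, the remaining integrability conditions involve a single function $U$, which in both of our cases is a sum of two terms.

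No result of \cite{ms} is assumed, but several normalizations are borrowed from it: the reduction of $a^2$ to a function affine in $u_x$ with the resulting Cases A and B, the Schwarzian substitution in Subcase A.2, and the three forms (\ref{forms}). Lemma \ref{cond} is an application of the formal symmetry method \cite{is,ss,mss}, and its conditions are the analogues of those for equations with constant separant \cite[Section 2.1]{sep}. The use of arc length and curvature in Case B is modelled on the description of the mKdV equation as a motion of curves \cite{gp}.

All functions are complex analytic and are considered near a generic point. For functions other than $u$, the subscripts $x$ and $u$ denote partial derivatives. The Fr\'echet derivative of $f$ is $f_*$. We write $f\sim g$ if $f-g\in\operatorname{Im}D_x$. If $f(x,u,u_x)\sim0$, then $f$ is affine in $u_x$, and if $f(x,u)\sim 0$, then $f_u=0$. A density $\rho$ is {\it conserved} if $D_t\rho\sim0$, that is, if
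\begin{equation}\label{cons}
E\,D_x(m)\sim0,\qquad m=\delta\rho/\delta u.
\end{equation}
In particular, $H$ is conserved.

\subsection{Canonical transformations.}
Following \cite{ms}, we call a change of variables $x=\phi(y,v)$, $u=\psi(y,v)$ {\it canonical} if $\phi_y\psi_v-\phi_v\psi_y=1$. Densities, including $H$, are transformed so that $\rho\,dx$ is invariant. A variation of the graph of $u$ satisfies $\delta u\,dx=\delta v\,dy$. Hence variational derivatives behave as scalars, and equation (\ref{Ham}), written as $u_t\,dx=dE$, keeps its form. Differentiating $\tilde H=H\,D_y\phi$ twice with respect to $v_y$, we get $\tilde a=a\,D_y\phi$. Thus $a\,dx$ is invariant as well.

Like all point transformations, these changes preserve higher symmetries and their orders. Any non-constant function of $x,u$ can serve as either of the new canonical variables (Darboux's theorem). The transformations
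\begin{equation}\label{lin}
x=\phi(y),\qquad u=\frac{v}{\phi'(y)}+g(y)
\end{equation}
will be called {\it linear}.

Canonical equivalence also includes dilatations of $t,x,u$ and, if $H_x=0$, the Galilean transformation $x\to x+ct$. A dilatation of $t$ multiplies $H$ by a constant. The Galilean transformation subtracts $\frac12cu^2$ from $H$, and we use it only as a last step.

\begin{lemma}\label{str}
Suppose that the variational derivative of a conserved density is a non-constant function $m(x,u)$. In canonical variables such that $m$ is the new $u$, the Hamiltonian can be chosen independent of $x$.
\end{lemma}

{\bf Proof.} In these variables (\ref{cons}) reads $u_xE\sim0$. The identity
\begin{equation}\label{en}
u_xE=D_x\Big(H-u_x\frac{\p H}{\p u_x}\Big)-H_x
\end{equation}
gives $H_x=D_x\,g(x,u)$ for some $g$. Subtract $D_x\int g\,dx$ from $H$. $\square$

\subsection{Integrability conditions.}
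Put $F=D_xE$. A function $G(x,u,u_x,\dots)$ is a {\it symmetry} if $D_tG=F_*(G)$. The Fr\'echet derivative of this relation shows that $[D_t-F_*,G_*]$ is the derivative of $F_*$ along the flow of $G$. Therefore
\begin{equation}\label{ord}
\operatorname{ord}\,[D_t-F_*,\,G_*]\le3.
\end{equation}
Let $G_*=gD_x^n+\dots$ with $n\ge2$. Since $F_*=a^{-3}D_x^3+\dots$, the coefficient of $D_x^{n+2}$ in (\ref{ord}) gives $3a^{-3}D_xg=ng\,D_x(a^{-3})$, so
\begin{equation}\label{lead}
g=\mathrm{const}\cdot a^{-n}.
\end{equation}
In particular, the orders in an infinite hierarchy of higher symmetries are unbounded.

If $D_ta=D_x\theta$, then the derivations
$$
D_s=a^{-1}D_x,\qquad D_\tau=D_t-\theta D_s
$$
commute. We denote their action by the subscripts $s,\tau$, and write $f\approx g$ if $f-g\in\operatorname{Im}D_s$, that is, if $af\sim ag$. Since $D_t(af)=af_\tau+D_x(\theta f)$, the density $af$ is conserved exactly when $f_\tau\approx0$.

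\begin{lemma}\label{cond}
Let {\rm(\ref{Ham})} have a symmetry of order $n\ge8$. Then $D_ta=D_x\theta$ for some $\theta$. For any such $\theta$, the function
$$
U=E_*(a)-\theta
$$
satisfies
\begin{equation}\label{Et}
E_\tau=E_{sss}+UE_s,
\end{equation}
and there is a function $\sigma$ such that
\begin{equation}\label{IC}
U_\tau=\sigma_s,\qquad \sigma_\tau\approx0.
\end{equation}
Thus $a$, $aU$ and $a\sigma$ are conserved densities.
\end{lemma}

{\bf Proof.} We use formal pseudo-differential series in a derivation $D$ and Adler's theorem \cite{adl}: the residue (the coefficient of $D^{-1}$) of a commutator of two series lies in $\operatorname{Im}D$.

Normalize the constant in (\ref{lead}) to 1 and put $R=G_*^{1/n}=a^{-1}D_x+\dots$. If $[D_t-F_*,R]$ has order $d$, then by the Leibniz rule $[D_t-F_*,R^j]$ has order $d+j-1$ for $j\ne0$. So (\ref{ord}) gives $d\le4-n\le-4$, and
\begin{equation}\label{Rj}
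\operatorname{ord}\,[D_t-F_*,\,R^j]\le-2\qquad\text{for } j\le3.
\end{equation}
The residue of $R^{-1}$ is $a$. Hence the case $j=-1$ gives $D_ta\sim0$.

The operator $E_*$ is self-adjoint, so $E_*=D_x\circ a^{-3}D_x+b$ for some function $b$, and
$$
E_*\circ a=(D_s-a_s/a)(D_s+a_s/a)+ab=D_s^2+E_*(a).
$$
As $D_tE=E_*(aE_s)$, this proves (\ref{Et}). Together with $a^{-1}D_t\circ a=D_\tau+D_s\circ\theta$, it also gives
$$
a^{-1}(D_t-F_*)\circ a=D_\tau-L,\qquad L=D_s^3+D_s\circ U.
$$
For constants $\lambda_i$, write $a^{-1}(R^3+\lambda_2R^2+\lambda_1R+\lambda_0)\circ a=L+N$, where $N=lD_s^j+\dots$ and $j\le2$. By (\ref{Rj}),
\begin{equation}\label{N}
\operatorname{ord}\big(D_s\circ U_\tau+N_\tau-[L,N]\big)\le-2.
\end{equation}
Here $[L,N]=3l_sD_s^{j+2}+\dots$. If $j\ge0$, it follows that $l$ is constant, and we remove it by changing $\lambda_j$. So we can take $j=-1$. The coefficients of $D_s$ and $D_s^{-1}$ in (\ref{N}) now give $U_\tau=3l_s$ and $l_\tau\approx0$. Put $\sigma=3l$. $\square$

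\section{Classification statement.}

\begin{theorem}[Meshkov and Sokolov \cite{ms}]
If a non-linear third order equation {\rm(\ref{Ham})} admits an infinite hierarchy of higher symmetries, then canonical transformations bring its Hamiltonian to one of the forms
\begin{align}
&H=-\frac{u_x^2}{2a^3}+\frac{P(u)}{a},\qquad a=c_1u^2+c_2u+c_3,\label{I}\\[2mm]
&H=-\frac{u_x^2}{2u^3}+\frac13P(x)u^3,\label{II}\\[2mm]
&H=4\sqrt{u_x+P(u)},\label{III}
\end{align}
where the $c_i$ are constants and $P$ is a polynomial of degree at most $4$.
\end{theorem}

{\bf Remark.} As in \cite{ms}, where the linear equation is discarded after canonical transformations have been applied, non-linear means not canonically equivalent to a linear equation. The proof uses only one symmetry of order at least 8.

\medskip

{\bf Proof of Theorem 1.} We first reduce $H$ to one of two forms:
\begin{align}
&H=-\frac{u_x^2}{2a^3}+h(x,u),\quad\text{with } a=1,\ \text{or } a=u,\ \text{or } a=\tfrac12u^2+c \text{ and } h_x=0;\tag{A}\\
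&H=4\sqrt{u_x+q(x,u)}+\tfrac12cu^2,\quad\text{with } c=0 \text{ or } q_x=0.\tag{B}
\end{align}
Here $c$ is a constant.

Since $a$ is conserved, $\mu=\delta a/\delta u$ satisfies the adjoint linearized equation $D_t\mu=E_*(D_x\mu)$, and hence $D_x\mu$ is a symmetry. This is the Hamiltonian form of Noether's theorem \cite[Chapter 7]{olv}. The coefficient of $u_{xxx}$ in $D_x\mu$ is $-\p^2a/\p u_x^2$, so (\ref{lead}) gives
$$
\frac{\p^2a}{\p u_x^2}=k\,a^{-3},\qquad k=\mathrm{const}.
$$
This has two consequences. The conserved density $\rho=a+kH$ is affine in $u_x$, so $m=\delta\rho/\delta u$ is a function of $x,u$. Also $\p^3(a^2)/\p u_x^3=0$, so
$$
(a\,dx)^2=a_1du^2+a_2\,du\,dx+a_3\,dx^2,\qquad a_i=a_i(x,u),\qquad a_1a_3-\tfrac14a_2^2=k.
$$

We now make $a_1=0$. If $m$ is constant, take for the new $x$ a first integral of a field of null directions of this quadratic form. If $m$ is not constant, Lemma \ref{str} allows us to assume that $m=u$ and $H_x=0$, so that $a_i=a_i(u)$. Then $a_2$ and $a_3$ do not both vanish, for otherwise $k=0$ and $\rho=\sqrt{a_1}\,u_x\sim0$. Hence we can solve $a_1+a_2g'+a_3g'^2=0$ for $g(u)$. The transformation $x=y+g(v)$, $u=v$ removes $a_1$ and preserves the relations $m=u$, $H_x=0$.

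Thus $a^2=a_2u_x+a_3$ with $a_2^2=-4k$, and either $m$ is constant, or $m=u$ and $H_x=0$. If $k\ne0$, then $H=(\rho-a)/k$ takes the form (B) after a dilatation of $t$. If $k=0$, then $a=a(x,u)$ and $m=a_u$. For $m=u$ this is the last alternative in (A). For constant $m\ne0$, a shift $u\to u+g(x)$ and a dilatation of $t$ give $a=u$. For $m=0$, taking $\int a\,dx$ as the new $x$ gives $a=1$.

\subsection{\bf Case A}
Let $a=a(u)$ be any non-zero polynomial of degree at most 2, and suppose that $a''h_x=0$. This covers all three alternatives in (A). Put $Q=ah$, and let $\Delta=a'^2-2aa''$, which is a constant. We have
$$
E=\frac{u_{xx}}{a^3}-\frac{3a'u_x^2}{2a^4}+h_u,
$$
and therefore
$$
E_*(a)=-\frac{2a'u_{xx}}{a^3}+\frac{3a'^2u_x^2}{a^4}-\frac{a''u_x^2}{2a^3}+ah_{uu}
=-2a'(E-h_u)+a''(H-h)+ah_{uu}.
$$
From $D_ta=D_x(a'E)-a''u_xE$ and (\ref{en}) we get $\theta=a'E+a''(H-2h)$. So
\begin{equation}\label{UA}
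U=Q_{uu}-3a'E.
\end{equation}
Next, $aa'E\sim H_*(aa')=aa'h_u-\Delta(H-h)$, which yields
$$
aU\sim3\Delta H+f,\qquad f=aQ_{uu}-3a'Q_u+6a''Q.
$$
Since $aU$ and $H$ are conserved, so is $f(x,u)$. From now on let $m=f_u$. Subtracting $D_x\big(a^{-3}(m_xu_x+\frac12m_uu_x^2)\big)$ from (\ref{cons}), we obtain
\begin{equation}\label{m}
-\frac{m_{uu}}{2a^3}\,u_x^3+\frac{3(a'm_x-am_{xu})}{2a^4}\,u_x^2-\frac{m_{xx}}{a^3}\,u_x+h_uD_xm\sim0.
\end{equation}
Hence $m_{uu}=0$. On the other hand, differentiating $f$ three times gives $m_{uu}=a\,\p_u^5Q$. So $Q$ is a polynomial in $u$ of degree at most 4. If $h_x=0$, we have reached (\ref{I}). This has the following consequence.

\smallskip
$(*)$ {\it If some conserved density has variational derivative $\xi(x)u+\eta(x)$ with $\xi\ne0$, then $H$ is equivalent to {\rm(\ref{I})}.}
\smallskip

Indeed, apply Lemma \ref{str} with $v=\xi u+\eta$, $y=\int dx/\xi$. The new Hamiltonian does not depend on $y$, and $\tilde a=\xi a$ is still a polynomial of degree at most 2 in $v$. So we are in the situation just settled.

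It remains to consider $a=1$ and $a=u$. By $(*)$ we may assume that $m=m(x)$.

\medskip
{\bf Subcase A.1.} Let $a=1$. Then $U=f=h_{uu}=mu+r(x)$. Relation (\ref{m}) becomes $m'''u+m'h_u\sim0$, so $m'''+m'h_{uu}=0$. The coefficient of $u$ gives $mm'=0$, and $m$ is constant. If $m=0$, the equation is linear. Otherwise $U_\tau=mE_s$, and by (\ref{IC}) the density $E\sim h_u$ is conserved. Its variational derivative is $mu+r$, so $(*)$ applies.

\medskip
{\bf Subcase A.2.} Let $a=u$. The coefficient of $u_x^2$ in (\ref{m}) shows that $m$ is constant. The operator $h\mapsto f=u^2h_{uu}-uh_u-3h$ multiplies $u^j$ by $(j-3)(j+1)$. So, up to a constant multiple of $u$ and a function of $x$,
$$
h=\tfrac13P(x)u^3+r(x)u^{-1}
$$
for some functions $P$ and $r$. Apply (\ref{lin}) with $g=0$ and put $\beta=\phi''/\phi'$. The first term of $H$ turns into
$$
-\frac{(v_y-\beta v)^2}{2v^3}\sim-\frac{v_y^2}{2v^3}+\frac{\beta'-\frac12\beta^2}{v}.
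$$
Thus $H$ keeps its form, with $\tilde r=r(\phi)\phi'^2+\beta'-\frac12\beta^2$. Choose $\phi$ so that $\tilde r=0$. To reach (\ref{II}) we must show that $P^{(5)}=0$.

Put $w=Pu^2$, $z=u_s/u$ and $T=z_s+\frac12z^2$. Then
$$
\theta=E=T+w,\qquad U=4w-3E,\qquad w_\tau=2wE_s-Ew_s.
$$
By (\ref{Et}), $U_\tau=-3E_{sss}+9EE_s-4(wE)_s$, so $\sigma=-3E_{ss}+\frac92E^2-4wE$ up to a constant. Consequently
\begin{align*}
\sigma_\tau&\approx(9E-4w)\big(E_{sss}+(4w-3E)E_s\big)-4E(2wE_s-Ew_s)\\
&\approx-4wE_{sss}+32wEE_s-16w^2E_s\ \approx\ 2w\,(16TT_s-2T_{sss}).
\end{align*}
The last factor is essentially a fifth $x$-derivative, an instance of Bol's identity \cite{bol}. Indeed, $D_s+jz=u^{-j-1}D_x\circ u^j$, so
\begin{align*}
u^{-3}D_x^5(u^{-2})&=(D_s+2z)(D_s+z)D_s(D_s-z)(D_s-2z)(1)\\
&=(D_s+2z)(-2z_{sss}+2zz_{ss}+4z_s^2+4z^2z_s)\\
&=-2(z_{ssss}+zz_{sss}+3z_sz_{ss})+16(z_s+\tfrac12z^2)(z_{ss}+zz_s)\\
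&=16TT_s-2T_{sss}.
\end{align*}
Now (\ref{IC}) gives
$$
0\sim u\sigma_\tau\sim2P\,D_x^5(u^{-2})\sim-2P^{(5)}u^{-2}.
$$
Hence $P^{(5)}=0$, and we have (\ref{II}).

\subsection{\bf Case B}
Here $a=\sqrt{u_x+q}$. We first compute $U_\tau$, and for this we may put $c=0$. Indeed, if $c\ne0$, then $q_x=0$. The term $\frac12cu^2$ then adds $ca$ to both $E_*(a)$ and $\theta$, so it changes neither $U$ nor the action of $D_\tau$ on functions independent of $x$.

Put
$$
p=1/a,\qquad \kappa=-E/2,\qquad K=q_{uu}.
$$
(Up to constant factors, $\kappa$ is the geodesic curvature of the graph of $u$ and $K$ is the Gaussian curvature, both for the metric $dx\,du+q\,dx^2$.) The formula $E=2q_up-2D_xp$ says that $p_s/p=q_up+\kappa$. As $u_x=p^{-2}-q$, for every $g=g(x,u)$ we have
\begin{equation}\label{XY}
D_s(p^jg)=(X+Y+j\kappa)(p^jg),
\end{equation}
where the linear operators $X$, $Y$ are defined by
$$
X(p^jg)=p^{j+1}A_jg,\qquad Y(p^jg)=p^{j-1}g_u,\qquad A_j=\p_x-q\,\p_u+jq_u.
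$$
Note that $XYK=YXK$, because $A_{-1}\p_u=\p_uA_0$.

For any $\psi$,
$$
a_*(a\psi)=\tfrac12\big((a\psi)_s+q_u\psi\big)=\tfrac12a(\psi_s-\kappa\psi).
$$
Taking $\psi=E_s=-2\kappa_s$, we find $\theta=\frac12\kappa^2-\kappa_s$. Taking $\psi=1$, we find $p_*(a)=\frac12\kappa p$, and so $E_*(a)=2K+q_u\kappa p-D_x(\kappa p)=2K-\kappa_s-\kappa^2$. Therefore
\begin{equation}\label{UB}
U=2K-\tfrac32\kappa^2.
\end{equation}
We have $\kappa_\tau=\kappa_{sss}+U\kappa_s$ by (\ref{Et}), and
$$
K_\tau=-2\kappa_sYK-\theta K_s=\kappa_s(X-Y)K-\tfrac12\kappa^2K_s.
$$
Since $-3\kappa\kappa_\tau\approx-6K\kappa\kappa_s\approx3\kappa^2K_s$, it follows that $U_\tau\approx2\kappa_s(X-Y)K+2\kappa^2K_s$. By (\ref{XY}),
\begin{align*}
D_s(X-Y)K&=(X^2-Y^2)K+\kappa K_s,\\
D_s(X^2+Y^2)K&=(X+Y)(X^2+Y^2)K+2\kappa(X^2-Y^2)K.
\end{align*}
Using these two relations in turn, we obtain
$$
U_\tau\approx-2\kappa(X^2-Y^2)K\approx(X+Y)(X^2+Y^2)K.
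$$
So the condition $aU_\tau\sim0$ has the form
$$
\frac{A_2A_1A_0K}{u_x+q}+g_0(x,u)+g_1(x,u)(u_x+q)+K_{uuu}(u_x+q)^2\sim0.
$$
The left-hand side must be affine in $u_x$, whence
\begin{equation}\label{qq}
\p_u^5q=0,\qquad A_2A_1A_0K=0.
\end{equation}
If $q_x=0$, the Galilean transformation removes $c$ and we have (\ref{III}). So we may assume that $c=0$.

A linear transformation (\ref{lin}) replaces $q$ by
$$
\tilde q=\phi'^2q(\phi,\,v/\phi'+g)-v\,\phi''/\phi'+\phi'g'.
$$
If $q$ has degree 3 or 4 in $u$, we choose $\phi$ to make it monic and $g$ to remove the next coefficient. If its degree is at most 2, we remove the constant term by a shift with $g'+q(x,g)=0$, and then the linear term by a choice of $\phi$. Unless $q=0$, which is a case of (\ref{III}), we arrive at one of the forms
\begin{equation}\label{forms}
q=r_2u^2\ \ (r_2\ne0),\qquad q=u^3+r_1u+r_0,\qquad q=u^4+r_2u^2+r_1u+r_0,
\end{equation}
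where $r_i=r_i(x)$. The transformed equation again satisfies (\ref{qq}). We show that now $q_x=0$.

For all three forms $K_{xu}=0$ and $K_{uu}$ is constant. Hence $A_1A_0K=q^2K_{uu}+S$, where
$$
S=K_{xx}+q_uK_x-q_xK_u.
$$
As $A_2(q^2)=2qq_x$, the second equation in (\ref{qq}) becomes
\begin{equation}\label{S}
2K_{uu}\,qq_x+A_2S=0.
\end{equation}
If $q$ has leading term $\gamma u^d$, then $A_2u^i=(2d-i)\gamma u^{i+d-1}+\dots$, and the part $\p_x$ of $A_2$ contributes only to lower powers of $u$.

For $d=2$ we have $S=2r_2''+4r_2r_2'u$, and for $d=3$ we have $S=-6q_x$. In both cases $K_{uu}=0$ and $\deg S<2d$. So (\ref{S}) forces $S=0$, and $q_x=0$.

For $d=4$ we have $K_{uu}=24$ and $S=2r_2''+2r_2'q_u-24uq_x$. Suppose that $q_x\ne0$, and let $\varepsilon u^j$ be its leading term. The leading term of $S$ is $-24\varepsilon u^{j+1}$ if $j=0,1$, and $-16\varepsilon u^3$ if $j=2$. For $j=0,1,2$ the coefficient of $u^{j+4}$ in (\ref{S}) is therefore
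$$
(48-6\cdot24)\,\varepsilon,\qquad(48-5\cdot24)\,\varepsilon,\qquad(48-5\cdot16)\,\varepsilon,
$$
respectively. None of these vanishes, which is a contradiction.

Thus $q=P(u)$, and $H$ has the form (\ref{III}). The theorem is proved. $\square$

\subsection{Integrability of equations (\ref{I})--(\ref{III})}
The converse is not part of Theorem 1. It is discussed in \cite[Section 2.3]{ms}, where the three families are related to known integrable equations, mostly by the reciprocal transformation $ds=a\,dx+\theta\,dt$, $\tau=t$. Our $D_s$ and $D_\tau$ are the total derivatives in these variables, so two of the reductions can be read off from the formulas of Case A.

For (\ref{I}), the function $v=\int du/a$ satisfies $v_\tau=E_s-\theta v_s$, that is,
$$
v_\tau=v_{sss}-\tfrac12\Delta\,v_s^3+(ah''-a'h'+a''h)\,v_s,\qquad h=P/a.
$$
This family contains the KdV, mKdV and exponential Calogero--Degasperis equations. For (\ref{II}) we have $x_s=1/u$, and $x_\tau=-Ex_s$ is the Krichever--Novikov equation
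$$
x_\tau=x_{sss}-\frac{3x_{ss}^2}{2x_s}-\frac{P(x)}{x_s}.
$$
According to \cite{ms}, the family (\ref{III}) leads to the elliptic Calogero--Degasperis equation.

\begin{thebibliography}{99}

\bibitem{ms} A.G. Meshkov and V.V. Sokolov, Integrable evolution Hamiltonian equations of the third order with the Hamiltonian operator $D_x$, {\it J. Geom. Phys.} {\bf 85} (2014), 245--251; arXiv:1401.6844.

\bibitem{ms5} A.G. Meshkov and V.V. Sokolov, Integrable Hamiltonian equations of fifth order with the Hamiltonian operator $D_x$, arXiv:1406.5916.

\bibitem{is} N.Kh. Ibragimov and A.B. Shabat, On infinite Lie--B\"acklund algebras, {\it Funct. Anal. Appl.} {\bf 14} (1980), no.~4.

\bibitem{ss} V.V. Sokolov and A.B. Shabat, Classification of integrable evolution equations, {\it Sov. Sci. Rev., Sect. C} {\bf 4} (1984), 221--280.

\bibitem{mss} A.V. Mikhailov, A.B. Shabat and V.V. Sokolov, The symmetry approach to classification of integrable equations, in {\it What is Integrability?} (V.E. Zakharov, ed.), Springer, 1991, 115--184.

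\bibitem{sep} A.G. Meshkov and V.V. Sokolov, Integrable evolution equations with constant separant, {\it Ufimsk. Mat. Zh.} {\bf 4} (2012), no.~3, 104--154; arXiv:1302.6010.

\bibitem{gp} R.E. Goldstein and D.M. Petrich, The Korteweg--de Vries hierarchy as dynamics of closed curves in the plane, {\it Phys. Rev. Lett.} {\bf 67} (1991), 3203--3206.

\bibitem{adl} M. Adler, On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg--de Vries type equations, {\it Invent. Math.} {\bf 50} (1979), 219--248.

\bibitem{olv} P.J. Olver, {\it Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, 1993.

\bibitem{bol} G. Bol, Invarianten linearer Differentialgleichungen, {\it Abh. Math. Sem. Univ. Hamburg} {\bf 16} (1949), 1--28.

\end{thebibliography}

\end{document}
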